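\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Lower Bounds on the Range of Random Graph-Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected bipartite graph on $n$ vertices whose balls of radius $r$ have at most $c\log_2 n$ vertices. Benjamini, Yadin and Yehudayoff proved that if $c<1$, then a uniformly chosen homomorphism from $G$ to $\Z$ takes more than $r$ values, with high probability. We show that it takes at least $2r+2$ values. For every $r$, the bound $2r+2$ cannot be raised for any $c>0$, and it fails for every $c>1$.

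Furthermore, we remove the restriction on $c$. For $1\le c\le r$ the smallest possible typical range has order $r/c$, and it is $(3+o(1))r/c$ when $1\ll c\ll r$. We also show that the smallest typical range among graphs of maximal degree at most $(\log n)^{\alpha}$, where $0<\alpha<1$ and $1/\alpha$ is not an integer, is exactly $2\lceil 1/\alpha\rceil$.
\end{abstract}

\section{Introduction}

A \emph{homomorphism} of a graph $G$ is an integer-valued function on its vertices that changes by exactly $1$ along each edge. When $G$ is finite, connected and bipartite, one may choose a homomorphism uniformly among those vanishing at a fixed vertex. This is the $G$-indexed random walk studied in \cite{BHM}. We ask how small its range $R$, the number of values it takes, can typically be.

Let $n$ be the size of $G$, and let $V(r)$ be the size of its largest ball of radius $r$. Benjamini, Yadin and Yehudayoff \cite[Theorem 2.1]{BYY} proved that if $V(r)\le c\log n$ for a constant $c<1$, then $R>r$ with high probability. They also gave an example limiting the possible values of $c$ to about $14$. I\c{s}\i k and Park \cite{IP} extended the method to $M$-Lipschitz functions, obtaining range at least $Mr/2$ for small $c$. Upper bounds on $R$ are known for the discrete cube \cite{Kahn,Galvin}, for strong expanders \cite{PSY}, and for weak spectral expanders of large degree \cite{DP}. For expanders, the matching lower bounds come from \cite{BYY}, and they match up to a constant factor.

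Our first result, Theorem~\ref{thm:main}, doubles the bound of \cite{BYY} under a weaker hypothesis: if $V(r)\le\log n-\log\log n-\omega(1)$, then $R\ge 2r+2$ with high probability. The proof in \cite{BYY} finds a single small ball on which the homomorphism takes many values. This cannot give $2r+2$, since a ball of radius $r$ carries at most $2r+1$ values. Instead, we confine the homomorphism to $[-r,r]$ and relax the confinement one vertex at a time. The FKG inequality shows that each step increases the number of homomorphisms by a definite factor.

Is $2r+2$ the truth, and what happens for larger balls? For an integer $r\ge1$ and a real $c>0$, let $\rho(r,c)$ be the largest integer such that $R\ge\rho(r,c)$ with high probability in every family of graphs with $V(r)\le c\log n$. In this notation, \cite{BYY} gives $\rho(r,c)\ge r+1$ for $c<1$. The lower bounds in Theorems~\ref{thm:main}, \ref{thm:two} and \ref{thm:three}, together with the examples in Theorems~\ref{thm:exact} and \ref{thm:cubic}, give
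\begin{align}
\rho(r,c)&=2r+2 &&\text{for } 0<c<1, \label{eq:rho1}\\
\rho(r,c)&=2r &&\text{for } 1<c<1+1/r \text{ and } r\ge2, \label{eq:rho2}\\
\tfrac{2(r+1)}{c}-2\le\rho(r,c)&\le\tfrac{3(r+1)}{c}+3 &&\text{for } c\ge1, \label{eq:rho3}\\
\rho(r,c)&=(3+o(1))\tfrac rc &&\text{as } c\to\infty \text{ and } r/c\to\infty. \label{eq:rho4}
\end{align}
In particular, for large $r$ the original conclusion $R>r$ holds for every $c<2$ and fails for every $c>3$. The constant $3$ in \eqref{eq:rho4} has a geometric source. Either the graph branches into three directions in many places, which forces many balls to be small, or it contains a long thin tube, along which the homomorphism fluctuates.

The same results answer the corresponding question for the maximal degree $d$. If $0<\alpha<1$ and $1/\alpha$ is not an integer, then the smallest typical range among graphs with $d\le(\log n)^\alpha$ is exactly $2\lceil1/\alpha\rceil$. For constant $d$ we get $R\ge2\log_{d-1}\log n-O(1)$. Combined with \cite{PSY}, this determines the range on the bipartite Ramanujan graphs of \cite{LPS} of large degree up to an additive constant.

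Section~\ref{sec:small} proves the bound $2r+2$, and Section~\ref{sec:large} treats larger balls. Section~\ref{sec:examples} constructs the examples. Section~\ref{sec:further} describes what remains open.

\subsection{Notation and Definitions}

We write $\log$ for $\log_2$. Asymptotic statements refer to a family of graphs whose size $n$ tends to infinity, and \emph{with high probability} means with probability $1-o(1)$ along the family.

\subsubsection{Graphs}

Throughout, $G$ is a finite, simple, connected, bipartite graph with $n\ge2$ vertices. We identify $G$ with its vertex set, and call the two sides of its bipartition \emph{classes}. The ball and the sphere of radius $r$ around $v$ are denoted by $B_r(v)$ and $S_r(v)$, and $V(r)=\max_v|B_r(v)|$. Note that $V(jr)\le V(r)^j$ for every positive integer $j$. A \emph{geodesic} is a shortest path between its endpoints.

\subsubsection{Homomorphisms}

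Let $\Hom(G)$ be the set of homomorphisms of $G$ that vanish at a fixed vertex. For a homomorphism $f$, put $R(f)=|f(G)|$. We write $\in_R$ for a uniform choice, and $R$ stands for $R(f)$ with $f\in_R\Hom(G)$.

Let $X$ be a class of $G$. A \emph{window} is a function $b:G\to\{0,1,\dots,\infty\}$ that is finite somewhere and is positive outside $X$. Define
$$\HH_X(b)=\{f : f \text{ is a homomorphism of } G,\ f \text{ is even on } X,\ |f|\le b\}.$$
This set is finite, contains the indicator of $G\setminus X$, and is invariant under $f\mapsto-f$. We identify a positive integer with the corresponding constant window.

The pointwise maximum and minimum of two homomorphisms that are even on $X$ are again such homomorphisms. Hence $\HH_X(b)$ is a finite distributive lattice. The FKG inequality \cite{FKG} says that under the uniform measure on such a lattice, any two increasing functions have non-negative covariance. Its use for homomorphisms goes back to \cite{BHM}.

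\section{Lower Bounds for Graphs with Small Balls}\label{sec:small}

The main theorem is an inequality for a single graph, and it needs only some of the balls to be small.

\begin{thm}\label{thm:main}
Let $r\ge1$ be an integer with $V(r)<n$. Put
$$\Sigma=\min_Y\sum_{v\in Y}2^{-|B_r(v)|},$$
where the minimum is over the two classes $Y$ of $G$. Then
$$\Pr[R\le2r+1]\le3e^{-2\Sigma}.$$
In particular, if $r=r(n)$ and $V(r)\le\log n-\log\log n-\omega(1)$, then $R\ge2r+2$ with high probability.
\end{thm}

The proof is given in Section~\ref{sec:proofmain}. Theorem~\ref{thm:exact} shows that, for each $r$, the number $2r+2$ cannot be replaced by $2r+3$ even if $V(r)\le\eps\log n$. It also shows that, for $r\ge2$, the range may drop to $2r$ if $V(r)\le(1+\eps)\log n$. For $r=1$, Theorem~\ref{thm:cubic} shows that the term $\log\log n$ is correct as well.

\subsection{Graphs with Small Degree}

\begin{cor}\label{cor:degree}
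Consider a family of graphs of maximal degree at most $d=d(n)\ge3$. With high probability,
$$R>\frac{2(\log\log n-2)}{\log(d-1)}.$$
If $d\le(\log n)^\alpha$ for a constant $\alpha\in(0,1)$, then $R\ge2\lceil1/\alpha\rceil$ with high probability.
\end{cor}

\begin{proof}
We have $V(r)\le1+d\,\frac{(d-1)^r-1}{d-2}\le3(d-1)^r$. For the first assertion take $r=\lfloor(\log\log n-2)/\log(d-1)\rfloor$. If $r\le0$, use $R\ge2$. Otherwise $V(r)\le\frac34\log n$, and Theorem~\ref{thm:main} applies. For the second assertion take $r=\lceil1/\alpha\rceil-1$, so that $V(r)=o(\log n)$.
\end{proof}

\subsection{An Example - Ramanujan Graphs}\label{sec:lps}

Let $p,q\equiv1\pmod4$ be primes with $q>p^8$. Lubotzky, Phillips and Sarnak \cite{LPS} constructed a connected $(p+1)$-regular graph $\Gamma^{p,q}$ with $q(q^2-1)$ or $q(q^2-1)/2$ vertices, girth at least $2\log_pq$, and second largest eigenvalue at most $2\sqrt p$. It is bipartite when $p$ is not a square modulo $q$.

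\begin{cor}
Let $p$ be fixed and large enough, and put $d=p+1$. For the bipartite graphs $\Gamma^{p,q}$, with high probability as $q\to\infty$,
$$\bigl|R-2\log_{d-1}\log n\bigr|\le4.$$
\end{cor}

\begin{proof}
The lower bound follows from Corollary~\ref{cor:degree}. For the upper bound we use \cite[Theorem 1.5]{PSY}. It implies that on a connected $d$-regular bipartite graph with second eigenvalue at most $d/(300\ln d)$, one can assign an integer $\phi(f)$ to each $f\in\Hom(G)$ so that
$$\Pr[|f(v)-\phi(f)|>t]\le e^{-|B_t(v)|/3}$$
for every vertex $v$ and integer $t\ge1$. Take $t=\lceil\log_{d-1}(3\log n)\rceil$. By the girth bound, $|B_t(v)|\ge3\log n$ for large $q$. A union bound gives $R\le2t+1$ with high probability.
\end{proof}

\subsection{Raising the Center of a Ball to Height $r+1$}

\begin{lem}\label{lem:fkg}
Let $f\in_R\HH_X(b)$, and let $S\subseteq G\setminus X$. Then $\Pr[f\ge1\text{ on }S]\ge2^{-|S|}$.
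\end{lem}

\begin{proof}
For $u\in S$, the value $f(u)$ is odd and symmetrically distributed. So the increasing event $\{f(u)\ge1\}$ has probability $1/2$. Now apply the FKG inequality.
\end{proof}

The next lemma combines this with a modification inside a ball, in the spirit of \cite[Lemma 2.4]{BYY}.

\begin{lem}\label{lem:cone}
Let $r\ge1$ and $V(r)<n$. Let $v$ be a vertex at which homomorphisms that are even on $X$ have the parity of $r+1$. Let $b$ be a window with $b\ge r$ everywhere and $b(v)=r+1$. Then for $f\in_R\HH_X(b)$,
$$\Pr[|f(v)|=r+1]\ge2\cdot2^{-|B_r(v)|}.$$
\end{lem}

\begin{proof}
The values on $S_r(v)$ are odd. By Lemma~\ref{lem:fkg}, they are all at least $1$ with probability at least $2^{-|S_r(v)|}$. Condition on the values outside $B_{r-1}(v)$, and suppose that this event holds.

There are at most $2^{|B_{r-1}(v)|}$ completions of these values to an element of $\HH_X(b)$. Indeed, list the vertices of $B_{r-1}(v)$ by their distance from the complement. Each has a neighbor whose value is already known, and so has at most two possible values.

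Let $f$ be one completion, and define
$$g(u)=\begin{cases}\max\{f(u),\,r+1-\dist(u,v)\}&u\in B_r(v),\\ f(u)&u\notin B_r(v).\end{cases}$$
On $B_r(v)$, the function $g$ is the maximum of two homomorphisms with the same parities. Outside $B_{r-1}(v)$ it equals $f$. Every edge lies within one of these two sets, so $g$ is a homomorphism. Also $|g|\le b$ and $g(v)=r+1$. Thus at least one completion takes the value $r+1$ at $v$, and
$$\Pr[f(v)=r+1]\ge2^{-|S_r(v)|}\,2^{-|B_{r-1}(v)|}=2^{-|B_r(v)|}.$$
The value $-(r+1)$ has the same probability.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Fix a class $X$, and let $\{v_1,\dots,v_k\}$ be the class of vertices that satisfy the parity condition of Lemma~\ref{lem:cone}. Let $b_i$ be the window equal to $r+1$ on $v_1,\dots,v_i$ and to $r$ elsewhere. Applying the lemma to $b_i$ and $v_i$,
$$|\HH_X(b_{i-1})|\le\bigl(1-2\cdot2^{-|B_r(v_i)|}\bigr)\,|\HH_X(b_i)|.$$
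Multiplying over $i$ gives
\begin{equation}\label{eq:ratio}
|\HH_X(r)|\le e^{-2\Sigma}\,|\HH_X(r+1)|.
\end{equation}

Write $x_+=\max\{x,0\}$. A homomorphism $f\in\Hom(G)$ has exactly $(2r+2-R(f))_+$ translates with values in $[-r,r]$. Put $\mu=\E[(2r+2-R)_+]$. Summing \eqref{eq:ratio} over the two classes $X$ and dividing by $|\Hom(G)|$,
$$\mu\le e^{-2\Sigma}\,\E[(2r+4-R)_+]\le e^{-2\Sigma}(\mu+2).$$
We may assume $e^{-2\Sigma}\le1/3$, and then $\Pr[R\le2r+1]\le\mu\le3e^{-2\Sigma}$.

Finally, the balls of radius $r$ around the vertices of either class cover $G$. Hence $\Sigma\ge n2^{-V(r)}/V(r)$, which tends to infinity if $V(r)\le\log n-\log\log n-\omega(1)$. \qed

\section{Lower Bounds for Graphs with Larger Balls}\label{sec:large}

We now allow $V(r)\le c\log n$ with $c\ge1$. The first of the following theorems is better for small $c$, and the second for large $c$.

\begin{thm}\label{thm:two}
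Let $c\ge1$ and $0<\theta<1$ be constants. Let $r=r(n)$ and $a=a(n)$ be positive integers such that $V(r)\le c\log n$ and $a\le\theta(r+1)/c$. Then $R\ge2a$ with high probability.
\end{thm}

\begin{thm}\label{thm:three}
For every $\eps\in(0,1)$ there is a constant $K$ with the following property. Let $r=r(n)$ and $c=c(n)\ge1$ satisfy $r\ge Kc$, $V(r)\le c\log n$ and $V(r)<n$. Then with high probability,
$$R\ge(3-\eps)\frac{r}{c+3}.$$
\end{thm}

In particular, the range is super-constant whenever there are radii $r\to\infty$ with $V(r)<n$ and $V(r)=o(r\log n)$. The proofs are in Sections~\ref{sec:prooftwo} and \ref{sec:proofthree}.

\subsection{A Long Geodesic Passes Through a Small Ball}

\begin{lem}\label{lem:average}
Let $1\le a\le r$ and $K\ge2$ be integers, and put $J=K(r+1)$. If $x_0,x_1,\dots,x_{2J}$ is a geodesic, then for some $0\le i\le J$,
$$|B_{a-1}(x_{2i})|\le\frac{K+1}{K-1}\cdot\frac{a}{r+1}\,V(r).$$
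\end{lem}

\begin{proof}
Put $A_i=B_{a-1}(x_{2i})$, $\beta=\min_i|A_i|$ and $t=r+1-a$. The sets $E_i=A_i\setminus\bigcup_{j<i}A_j$ are disjoint.

If $i-j\ge a$, then $A_i\cap A_j=\emptyset$. So $A_i\subseteq E_{i-a+1}\cup\dots\cup E_i$ for $i\ge a$, and any $a$ consecutive sets among $E_1,\dots,E_J$ have total size at least $\beta$.

If $i<j\le i+t$, then $A_i,E_{i+1},\dots,E_j$ are disjoint subsets of $B_r(x_{i+j})$. So any $t$ or fewer consecutive sets among $E_1,\dots,E_J$ have total size at most $V(r)-\beta$. Therefore
$$\lfloor J/a\rfloor\,\beta\le\lceil J/t\rceil\,(V(r)-\beta).$$
Both $J/a$ and $J/t$ are at least $K$. With $q=(K+1)/(K-1)$ we get $t\beta\le qa(V(r)-\beta)$, and so $\beta\le qaV(r)/(t+a)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}\label{sec:prooftwo}

We have $a\le r$, and we may assume $a\ge2$. Fix $K\ge2$ so that $\theta'=\theta(K+1)/(K-1)<1$. Call $v$ \emph{light} if $|B_{a-1}(v)|\le\theta'\log n$.

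For large $n$ we have $V(4Kr)\le(c\log n)^{4K}<n$, so a geodesic of length $2K(r+1)$ starts at every vertex. By Lemma~\ref{lem:average}, every vertex is within distance $4Kr$ of a light vertex of its own class. It is therefore within distance $4Kr+1$ of a light vertex of each class. Thus each class contains at least $n/(c\log n)^{4K+1}$ light vertices. Apply Theorem~\ref{thm:main} with radius $a-1$, for which
$$\Sigma\ge n^{1-\theta'}/(c\log n)^{4K+1}\to\infty.$$
This gives $R\ge2a$ with high probability. \qed

\subsection{A Long Thin Tube Forces a Large Range}

The following proposition uses a single ball of large radius.

\begin{prop}\label{prop:tube}
Let $s,w,L$ be positive integers with $L\ge(s+1)^{102w}$. Suppose that some vertex $x$ satisfies $S_L(x)\ne\emptyset$ and $|B_L(x)|\le wL$. Then
$$\Pr[R\le2s+1]\le2Le^{-\sqrt L/24}.$$
\end{prop}

As before we relax a window step by step, but now one annulus at a time.

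\subsubsection{Zero Is the Most Likely Value}

The next lemma is a case of the log-concavity found by Kahn \cite[Proposition 2.1]{Kahn}; see also \cite[Lemma 8.2.4]{Sheffield} and \cite[Proposition 7.1]{CPST}. We repeat the known swapping argument to check that it respects windows.

\begin{lem}\label{lem:zero}
Let $f\in_R\HH_X(b)$ and $u\in X$. Then $\Pr[f(u)=2t]\le\Pr[f(u)=0]$ for every $t\in\Z$.
\end{lem}

\begin{proof}
By symmetry assume $t\ge1$. Let $f,f'\in\HH_X(b)$ satisfy $f(u)=2t$ and $f'(u)=-2t$. Let $C$ be the connected component of $u$ in $\{f-f'>2t\}$. The difference $f-f'$ is even and changes by at most $2$ along an edge, so it equals $2t$ on the outer boundary of $C$. Define
$$(g,g')=(f-2t,\,f'+2t)\ \text{ on } C,\qquad(g,g')=(f',f)\ \text{ outside } C.$$
The two formulas agree on the outer boundary, so $g$ and $g'$ are homomorphisms. On $C$ they lie between $f'$ and $f$. Hence they belong to $\HH_X(b)$, and both vanish at $u$.

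The set $C$ is the component of $u$ in $\{g-g'>-2t\}$, so the map $(f,f')\mapsto(g,g')$ is injective. Thus $\Pr[f(u)=2t]\Pr[f(u)=-2t]\le\Pr[f(u)=0]^2$, and the two factors on the left are equal.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:tube}}

Put $\ell=8(s+1)^{12w+2}$. Then $\ell$ is even and $\ell^6\le L$. Fix a class $X$. For an integer $p\in[\ell,L-\ell]$ with $S_p(x)\subseteq X$, and for $1\le j\le\ell$, define
$$U_j=\{u:|\dist(x,u)-p|<j\},\qquad\Pi_j=S_{p-j}(x)\cup S_{p+j}(x).$$
Every neighbor of $U_j$ outside $U_j$ lies in $\Pi_j$. The set $\Pi_j$ lies in $X$ for even $j$, and outside $X$ for odd $j$. Call $p$ \emph{thin} if $|U_\ell\cup\Pi_\ell|\le6w\ell$.

\begin{clm}\label{clm:annulus}
Let $p$ be thin, and let $b$ be a window with $b=\infty$ on $U_\ell$ and $b=s$ on $\Pi_\ell$. Then for $f\in_R\HH_X(b)$,
$$\Pr[|f|\le s\text{ on }U_\ell]\le1-\frac1{4\ell^2}.$$
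\end{clm}

\begin{proof}
We may assume that this probability is at least $1/2$. Let $j\in[2,\ell]$ be even. Condition on $|f|\le s$ on $U_\ell$, and then on $f$ vanishing at the vertices of $\Pi_j$, one at a time. Each conditioning only changes the window. There are at most $s+1$ even values in $[-s,s]$, so Lemma~\ref{lem:zero} gives $\Pr[f=0\text{ on }\Pi_j]\ge\frac12(s+1)^{-|\Pi_j|}$. Next apply Lemma~\ref{lem:fkg} to the window that is $0$ on $\Pi_j$ and $b$ elsewhere. We obtain
\begin{equation}\label{eq:step}
\Pr[f=0\text{ on }\Pi_j,\ f\ge1\text{ on }\Pi_{j-1}]\ge\tfrac12(s+1)^{-|\Pi_j|-|\Pi_{j-1}|}.
\end{equation}

Fix $v\in S_p(x)$. For $1\le i\le\ell$, let $M_i$ be the conditional expectation of $f(v)$ given the values outside $U_i$. Then $M_\ell,\dots,M_1$ is a martingale. Moreover, $M_i$ is the mean value at $v$ of a uniform extension of $f|_{\Pi_i}$ to $U_i\cup\Pi_i$. If the boundary values equal a constant, then by reflection this mean equals the same constant.

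The mean is also increasing in the boundary values. Indeed, let $\xi\le\xi'$ be distinct extendable boundary values with the same parity. The extensions of $\xi$ and of $\xi'$ together form a lattice, in which those of $\xi'$ form an increasing event, and the FKG inequality applies.

It follows that on the event in \eqref{eq:step} we have $M_j=0$ and $M_{j-1}\ge1$. The $\ell/2$ numbers $|\Pi_j|+|\Pi_{j-1}|$, for even $j$, have average at most $12w$. By orthogonality of martingale increments and by convexity,
$$\E[f(v)^2]\ge\sum_{j\text{ even}}\E[(M_{j-1}-M_j)^2]\ge\frac\ell4(s+1)^{-12w}\ge s^2+1.$$
The vertex $v$ is at distance $\ell$ from $\Pi_\ell$, so $|f(v)|\le s+\ell\le2\ell$. Hence $\Pr[|f(v)|>s]\ge1/(4\ell^2)$.
\end{proof}

Choose $p_0\in\{\ell,\ell+1\}$ with $S_{p_0}(x)\subseteq X$, and consider $p=p_0+i(2\ell+2)$ for $0\le i<\lfloor L/(2\ell+2)\rfloor$. There are at least $L/(3\ell)$ such values, and the corresponding sets $U_\ell\cup\Pi_\ell$ are disjoint subsets of $B_L(x)$. So at least $L/(6\ell)$ of the values are thin.

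Start from the constant window $s$. Raise it to $\infty$ on the sets $U_\ell$ of the thin values, one after another, and let $b$ be the final window. By Claim~\ref{clm:annulus},
$$|\HH_X(s)|\le e^{-L/(24\ell^3)}|\HH_X(b)|\le e^{-\sqrt L/24}(s+1)|\Hom(G)|,$$
where the last step uses $b(x)=s$. Every $f\in\Hom(G)$ with $R(f)\le2s+1$ has a translate in $\HH_X(s)$ for one of the two classes $X$. Since $s+1\le L$, the proposition follows. \qed

\subsection{Proof of Theorem~\ref{thm:three}}\label{sec:proofthree}

Set
$$\delta=\frac{\eps}{50},\quad T=\frac{(3-\eps)r}{c+3},\quad s=\Bigl\lceil\frac T2\Bigr\rceil,\quad r'=\lfloor(1-\delta)r\rfloor,\quad w=\Bigl\lceil\frac{18V(r)}{\delta r}\Bigr\rceil.$$
We show that $R\ge2s$ with high probability. Note that $K/2\le T\le3r/4$. Since $V(r)<n$, all spheres of radius $r$ are non-empty, so $V(r)>r$ and
$$w\le\frac{19V(r)}{\delta r}\le\frac{57\log n}{\delta T}.$$
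Thus, for $K$ large in terms of $\eps$, we have $2\le s\le r'$ and
\begin{equation}\label{eq:thin}
(s+1)^{102w}\le T^{102w}\le n^{\delta/2}.
\end{equation}

Call a vertex $z$ a \emph{fork} if it is the midpoint of a geodesic $P$ of length $2r$, and some vertex $y$ satisfies $\dist(y,P)=\dist(y,z)=r'$.

\begin{clm}\label{clm:fork}
If $K$ is large enough, then for every fork $z$ the ball $B_r(z)$ contains a ball of radius $s$ with at most $(1-10\delta)\log n$ vertices.
\end{clm}

\begin{proof}
Put $\sigma=2s+1$, and let $P$ and $y$ be as in the definition. Take the midpoints of $\lfloor(2r+1)/\sigma\rfloor$ disjoint segments of $P$, each with $\sigma$ vertices. On a geodesic from $z$ to $y$, take also the vertices at distance $i\sigma$ from $z$, for $1\le i\le(r'-s)/\sigma$. The $i$-th of these is at distance exactly $i\sigma$ from $P$.

All the chosen vertices are within distance $r-s$ of $z$, and at distance at least $\sigma$ from each other. So the balls of radius $s$ around them are disjoint subsets of $B_r(z)$. For large $K$, their number is at least
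$$\frac{2r+1+r'}{\sigma}-3\ge\frac{3-\delta}{3-\eps}\cdot\frac{T}{T+3}\,(c+3)-3\ge\Bigl(1+\frac\eps4\Bigr)c.$$
One of them has at most $\log n/(1+\eps/4)\le(1-10\delta)\log n$ vertices.
\end{proof}

\begin{clm}\label{clm:nofork}
Let $P=(z_0,\dots,z_D)$ be a geodesic, let $y$ be a vertex, and let $z_j$ be a vertex of $P$ nearest to $y$. If $r\le j\le D-r$ and $z_j$ is not a fork, then $\dist(y,P)<r'$.
\end{clm}

\begin{proof}
Otherwise, take the vertex at distance $r'$ from $z_j$ on a geodesic to $y$. Its distance from $P$ is exactly $r'$, so the subpath $z_{j-r},\dots,z_{j+r}$ shows that $z_j$ is a fork.
\end{proof}

\begin{clm}\label{clm:count}
Let $W$ be a non-empty set of vertices containing all forks, and let $D=\max_u\dist(u,W)$. Then $n\le|W|(D+2)V(r)^5$.
\end{clm}

\begin{proof}
For each vertex $u$ fix a shortest path $P_u$ from $W$ to $u$. Its $t$-th vertex $P_u(t)$ is at distance $t$ from $W$. At most $|W|V(r)^2$ vertices are within distance $2r$ of $W$. Divide the remaining vertices $u$ into at most $|W|V(r)^2$ groups according to $P_u(2r)$.

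Fix a group, let $P$ be a longest one among its paths, and let $u$ be in the group. We show by induction that $\dist(P_u(t),P)<r'$ for $2r\le t\le\dist(u,W)-2r$. For $t=2r$ the distance is $0$. If the bound holds for $t-1$, then $\dist(P_u(t),P)\le r$. Comparing distances to $W$, a nearest vertex $P(j)$ satisfies $|j-t|\le r$. So $P(j)$ is at distance at least $r$ from both ends of $P$, and it is not in $W$. Claim~\ref{clm:nofork} gives the bound for $t$.

Hence $u$ is within distance $3r$ of $P$. (If $\dist(u,W)<4r$, this follows directly from $P_u(2r)\in P$.) So each group has at most $(D+1)V(r)^3$ vertices.
\end{proof}

We finish by considering three cases, with $n$ large.

\medskip\noindent{\bf Case one:} $V(r)\ge n^\delta$. Then $r\ge c\ge n^\delta/\log n\ge n^{\delta/2}$. By \eqref{eq:thin}, Proposition~\ref{prop:tube} applies with $L=r$ and any vertex $x$.

\medskip\noindent{\bf Case two:} $V(r)<n^\delta$, and there are at least $n^{1-7\delta}$ forks. A ball of radius $s$ contains balls of radius $s-1$ with centers in both classes. So by Claim~\ref{clm:fork}, each class has at least $n^{1-7\delta}/V(r)\ge n^{1-8\delta}$ vertices $v$ with $|B_{s-1}(v)|\le(1-10\delta)\log n$. Theorem~\ref{thm:main} applies with radius $s-1$ and $\Sigma\ge n^{2\delta}$.

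\medskip\noindent{\bf Case three:} $V(r)<n^\delta$, and there are fewer than $n^{1-7\delta}$ forks. Let $W$ consist of the forks and one arbitrary vertex. By Claim~\ref{clm:count}, there is a geodesic $P=(z_0,\dots,z_D)$ with $D\ge n^{2\delta}/2-2$ in which no vertex other than $z_0$ is a fork. Since $r<V(r)<n^\delta$, we have $r=o(D)$.

Put $x=z_{\lfloor D/2\rfloor}$ and $L=\lfloor D/8\rfloor$. For $y\in B_L(x)$, a nearest vertex of $P$ is within distance $2L$ of $x$. By Claim~\ref{clm:nofork}, $\dist(y,P)<r'$. Thus $B_L(x)$ is covered by the balls of radius $r$ around every $(r-r')$-th vertex of $P$, and
$$|B_L(x)|\le\Bigl(\frac{D}{\delta r}+1\Bigr)V(r)\le\frac{18L}{\delta r}V(r)\le wL.$$
Since $L\ge n^{\delta/2}$, Proposition~\ref{prop:tube} applies by \eqref{eq:thin}.

\medskip
In each case $\Pr[R<2s]=o(1)$. \qed

\section{Graphs with Small Range}\label{sec:examples}

This section constructs graphs on which the lower bounds are attained. The first family matches Theorem~\ref{thm:main} and the second part of Corollary~\ref{cor:degree}.

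\begin{thm}\label{thm:exact}
\leavevmode
\begin{enumerate}
\item For every integer $r\ge1$ and every $\eps\in(0,1)$ there is a family of graphs with $V(r)\le\eps\log n$ and $V(r+1)\le(1+\eps)\log n$, such that $R=2r+2$ with high probability.
\item For every $\alpha\in(0,1)$ there is a family of graphs of maximal degree at most $(\log n)^\alpha$, such that $R\le2\lfloor1/\alpha\rfloor+2$ with high probability.
\end{enumerate}
\end{thm}

The second family matches Theorem~\ref{thm:three}, and also the hypothesis of Theorem~\ref{thm:main} for $r=1$.

\begin{thm}\label{thm:cubic}
\leavevmode
\begin{enumerate}
\item For every integer $r\ge1$ and every $c>0$ there is a family of graphs with $V(r)\le c\log n$, such that $R\le3(r+1)/c+3$ with high probability.
\item For every function $\psi(n)\to\infty$ there is a family of graphs with $V(1)\le\log n-\log\log n+\psi(n)$, such that $R\le3$ with high probability.
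\end{enumerate}
\end{thm}

The proofs are in Sections~\ref{sec:proofexact} and \ref{sec:proofcubic}. Like the graph $C_{n,k}$ of \cite{BYY}, our examples are made rigid by replacing vertices with many copies. Here we start from an expander, and we copy only some of its vertices.

\subsection{Definitions}

Let $F$ be a connected bipartite graph with classes $X_0,X_1$ and maximal degree at most $\Delta$. Suppose that its vertices are divided into \emph{hubs} and \emph{links}, with no two links adjacent. Let $H_i$ be the set of hubs in $X_i$, and let $N=|H_0|+|H_1|$. A set $A\subseteq H_i$ \emph{cuts} a link if the link has neighbors both in $A$ and outside $A$. For $\eta>0$, we call $F$ an \emph{$\eta$-skeleton} if the following hold.
\begin{enumerate}
\item Either $H_1=\emptyset$, or $F$ contains a perfect matching between $H_0$ and $H_1$.
\item For $i=0,1$, every $A\subseteq H_i$ with $|A|\le|H_i|/2$ cuts at least $\eta|A|$ links.
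\end{enumerate}
Let $F^{(m)}$ be obtained by replacing each link with $m$ copies that have the same neighbors. Given a homomorphism $f$ of $F^{(m)}$, a link is \emph{stretched} if $f$ is not constant on its neighbors. Once the values on the hubs are fixed, each copy of a stretched link has one possible value, and each copy of any other link has two.

Let $\chi$ be the function equal to $i$ on $H_i$. A homomorphism $f$ of $F^{(m)}$ is \emph{centered} if it is even on $H_0$, and for each $i$, neither $\{f>\chi\}$ nor $\{f<\chi\}$ contains more than half of $H_i$.

Two hubs are \emph{close} if they are adjacent or have a common neighboring link. A \emph{defect} of a centered $f$ is a connected component, with respect to closeness, of one of the two sets of hubs $\{f>\chi\}$ and $\{f<\chi\}$. Its \emph{cost} is the number of stretched links adjacent to it.

\subsection{Costly Defects Are Unlikely}

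The next lemma is a Peierls argument of the kind used in \cite{PSY}. The copies of the links make it work for arbitrarily weak expansion.

\begin{lem}\label{lem:peierls}
Let $F$ be an $\eta$-skeleton, and put $m_0=\log(6\Delta^4)/\eta$.
\begin{enumerate}
\item If $Z$ is a defect, then every link cut by $Z\cap H_0$ or by $Z\cap H_1$ is stretched. In particular, the cost of $Z$ is at least $\eta|Z|$.
\item Let $m\ge m_0$. Suppose that every centered homomorphism $f$ of $F^{(m)}$ with $R(f)>t$ has a defect of cost at least $\kappa$. Then on $F^{(m)}$,
$$\Pr[R>t]\le2N\cdot2^{-\kappa(m-m_0)}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be a defect of $f$. We first show that
\begin{equation}\label{eq:boundary}
f(u')=\chi(u')\quad\text{for every hub } u'\notin Z \text{ that is close to some } u\in Z.
\end{equation}
Suppose that $f>\chi$ on $Z$; the other case is symmetric. On the hubs, $f-\chi$ is even, and it differs by at most $2$ between close hubs. It is at least $2$ at $u$, and at most $0$ at $u'$ because $Z$ is a component. This proves \eqref{eq:boundary}, and part 1 follows.

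For part 2, fix a set $Z$ and a function $\xi$ on $Z$. Consider the centered homomorphisms $f$ that have $Z$ as a defect and satisfy $f|_Z=\xi$. By \eqref{eq:boundary}, the cost $C$ of $Z$ is the same for all of them. Let $h$ be the restriction of such an $f$ to the hubs, and let $h'$ equal $\chi$ on $Z$ and $h$ elsewhere. By \eqref{eq:boundary}, $h'$ extends to a homomorphism in which no link adjacent to $Z$ is stretched. The other links are unaffected, so $h'$ has $2^{mC}$ times as many extensions as $h$.

The map $h\mapsto h'$ is injective. The resulting homomorphisms all agree on $Z$, so no two are translates of each other. Hence the number of homomorphisms $f$ under consideration is at most $2^{-mC}|\Hom(F^{(m)})|$.

We now count the pairs $(Z,\xi)$ with $|Z|=j$. Each hub is close to at most $\Delta^2$ others, so traversing a spanning tree shows that there are at most $N\Delta^{4j}$ choices of $Z$. Some hub of $Z$ is close to a hub outside $Z$, and there $\xi=\chi\pm2$. Along a spanning tree, each further value has at most three possibilities. So there are at most $N(3\Delta^4)^j$ pairs. If $C\ge\kappa$, then $mC\ge(m-m_0)\kappa+m_0\eta j$ by part 1. Therefore the number of centered $f$ with $R(f)>t$, divided by $|\Hom(F^{(m)})|$, is at most
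$$\sum_{j\ge1}N(3\Delta^4)^j\,2^{-(m-m_0)\kappa-m_0\eta j}=N\cdot2^{-\kappa(m-m_0)}.$$

It remains to see that for every homomorphism $f$, a translate of $f$ or of $-f$ is centered; this accounts for the factor $2$. For non-empty $H_i$, let $a_i$ be the $\lceil|H_i|/2\rceil$-th smallest value of $f$ on $H_i$, counted with multiplicity. If $H_1=\emptyset$, then $f-a_0$ is centered. Otherwise the perfect matching gives $|a_1-a_0|\le1$, and by parity $a_1-a_0=\pm1$. Then $(a_1-a_0)(f-a_0)$ is centered.
\end{proof}

\subsection{Two Coupled Expanders - Theorem~\ref{thm:exact}}\label{sec:proofexact}

Fix $r\ge1$. In this subsection, implicit constants may depend on $r$. Let $\Gamma=\Gamma^{p,q}$ be as in Section~\ref{sec:lps}, with degree $k=p+1$ large in terms of $r$. Put
$$(k',\Lambda)=(k/2,\,k)\ \text{ if } r=1,\qquad(k',\Lambda)=(k,\,2k^r)\ \text{ if } r\ge2.$$
We take $q$ so large that the girth of $\Gamma$ is at least $3k\Lambda$. By the eigenvalue bound, every set $U$ of at most half the vertices of $\Gamma$ has at least $(k-2\sqrt p)|U|/2\ge k|U|/4$ outgoing edges.

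\subsubsection{The Skeleton}

Take two disjoint copies of $\Gamma$, and subdivide every edge once. The original vertices are the links. The new vertices are the hubs, and they form the sets $H_0$ and $H_1$, one in each copy. To obtain $F$, add $k'$ perfect matchings between $H_0$ and $H_1$, keeping the graph simple and its girth larger than $g=2r+2$. The graph $F$ is bipartite, its links have degree $k$, and its hubs have degree $k'+2$.

\begin{clm}
Such matchings exist, and $F$ is an $\eta$-skeleton with $\eta=1/(3k)$.
\end{clm}

\begin{proof}
We add the matchings one at a time, using the switching idea of Erd\H{o}s and Sachs \cite{ES}. At every stage, balls of radius $g$ have at most $b=(k+2)^{g+1}$ vertices. The girth of $\Gamma$ implies $|H_1|>3b$ for large $k$.

Add a largest possible matching $M$ that keeps the graph simple with girth above $g$. Suppose that $x\in H_0$ and $y\in H_1$ are unmatched. By maximality, all unmatched vertices of $H_1$ are within distance $g$ of $x$, so $|M|>2b$. Hence some edge $x'y'\in M$, with $x'\in H_0$, has both ends at distance more than $g$ from both $x$ and $y$. Replace it with $xy'$ and $x'y$. A new cycle of length at most $g$ would contain a path of old edges, of length less than $g$, either from $\{x,y\}$ to $\{x',y'\}$ or from $x'$ to $y'$. The first is excluded by the choice of $x'y'$. The second would have formed a short cycle with the edge $x'y'$. This contradicts maximality, so $M$ is perfect.

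Now view $A\subseteq H_i$, with $|A|\le|H_i|/2$, as a set of edges of $\Gamma$. Let $C$ be the set of links it cuts, and let $U$ be the set of vertices of $\Gamma$ all of whose edges are in $A$. Since $k|U|\le2|A|$, the set $U$ contains at most half the vertices. Every edge leaving $U$ ends in $C$, so $|U|\le4|C|$. Thus $2|A|\le k(|U|+|C|)\le5k|C|$.
\end{proof}

Let $\lambda_j(v)$ be the number of links in the ball $B_j(v)$ of $F$. For every $v\in F$,
\begin{equation}\label{eq:links}
\lambda_r(v)=O(\Lambda/k),\qquad\lambda_{r+1}(v)=(1+O(1/k))\Lambda.
\end{equation}
Indeed, each hub is adjacent to two links, so $\lambda_j(v)\le1+2\sum_{i<j}(k+2)^i$. This gives the first estimate, and the upper bound in the second when $r\ge2$. For $r\ge2$, at least $2k(k-1)^{r-1}$ non-backtracking paths from $v$ pass through $r$ further hubs and then end at a link. Their endpoints are distinct by the girth condition. For $r=1$, we have $\lambda_2(v)=k+1$ for a link and $\lambda_2(v)=k+2$ for a hub.

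\subsubsection{A Large Range Requires a Costly Defect}

\begin{clm}\label{clm:cost}
There is $\kappa=(1-O(1/k))\Lambda$ such that every centered homomorphism $f$ of $F^{(m)}$ with $R(f)>2r+2$ has a defect of cost at least $\kappa$.
\end{clm}

\begin{proof}
Some vertex $v$ has $f(v)\notin[-r,r+1]$. We identify $v$ with the corresponding vertex of $F$. On the hubs of $B_r(v)$, either $f\ge2$ throughout or $f\le-1$ throughout. These hubs are connected with respect to closeness, so they lie in one defect $Z$. Thus at least $\lambda_{r+1}(v)$ links are adjacent to $Z$.

If $|Z|\ge3k\Lambda$, the cost is at least $\eta|Z|\ge\Lambda$. Otherwise each $Z\cap H_i$ is the edge set of a forest in $\Gamma$. At most a $2/k$ fraction of the vertices of this forest have degree $k$ in it, and all the others are links cut by $Z\cap H_i$. So the cost is at least $(1-2/k)\lambda_{r+1}(v)$, and \eqref{eq:links} completes the proof.
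\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:exact}}

In both parts the graph is $F^{(m)}$, which has $n\ge N$ vertices. By Lemma~\ref{lem:peierls} and Claim~\ref{clm:cost}, for $m\ge m_0$,
\begin{equation}\label{eq:upper}
\Pr[R>2r+2]\le2N\cdot2^{-\kappa(m-m_0)},\qquad\text{where } m_0=O(k\log k).
\end{equation}

For part 1, fix $k$ large in terms of $r$ and $\eps$. Let $q\to\infty$, and take $m=\lceil(1+\eps/2)\log N/\Lambda\rceil$. For $j\le r+1$ we have $V(j)\le m\max_v\lambda_j(v)+(k+2)^{j+1}$. By \eqref{eq:links}, $V(r)\le\eps\log n$ and $V(r+1)\le(1+\eps)\log n$ for large $q$. Since $(1+\eps/2)\kappa/\Lambda>1$, the bound \eqref{eq:upper} tends to $0$. Theorem~\ref{thm:main} supplies the inequality $R\ge2r+2$.

For part 2, take $r=\lfloor1/\alpha\rfloor$. Since $\alpha(r+1)>1$, there is $\tau>0$ with $\alpha(r+1+\tau)>1+\tau$. Let $k\to\infty$. By the prime number theorem in progressions, we may choose $q$ with
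$$k^{r+1+\tau}\le\log q\le k^{r+1+\tau}+1.$$
Then the girth of $\Gamma$ exceeds $3k\Lambda$ for large $k$. Take $m=\lceil2\log N/\Lambda\rceil=\Theta(k^{1+\tau})$. We have $m_0=o(m)$, so the bound \eqref{eq:upper} is $N^{-1+o(1)}$. The maximal degree is at most $2m+k=O(k^{1+\tau})$. This is less than $(\log n)^\alpha$ for large $k$, because $\log n\ge k^{r+1+\tau}$. \qed

\subsection{A Subdivided Cubic Expander - Theorem~\ref{thm:cubic}}\label{sec:proofcubic}

There is $\eta_0>0$ such that, with high probability, every set $U$ of at most half the vertices of a random cubic graph has at least $\eta_0|U|$ outgoing edges \cite{Bol88}. Its girth exceeds any given constant with probability bounded away from zero \cite{Bol80}. So for every large even size there is a cubic graph $\Gamma$ with this expansion and with girth at least $3/\eta_0$.

Every edge cut of $\Gamma$ has at least three edges. Indeed, let $U$ be its smaller side. If $|U|\ge3/\eta_0$, use expansion. Otherwise $U$ induces a forest, and has at least $|U|+2$ outgoing edges.

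Fix $\ell\ge1$, and let $\Gamma'$ be obtained by replacing each edge of $\Gamma$ with a path of length $\ell$. Every edge cut of $\Gamma'$ has at least two edges. Let $F$ be obtained by subdividing each edge of $\Gamma'$ once. The vertices of $\Gamma'$ are the hubs, the new vertices are the links, and $H_1=\emptyset$.

The graph $F$ is an $\eta$-skeleton, with $\eta>0$ depending only on $\ell$. To see this, consider a cut of $\Gamma'$ with $e$ edges. It induces a partition of $\Gamma$ with at most $e$ crossing edges, so one side contains at most $e/\eta_0$ vertices of $\Gamma$. That side meets at most $3e/\eta_0+e$ of the paths, and so has at most $(\ell+1)(3/\eta_0+1)e$ hubs. In particular, $m_0$ is a constant.

\subsubsection{Proof of Theorem~\ref{thm:cubic}}

For part 1, take $\ell=r+1$. A ball of radius $r$ in $F$ contains at most one vertex of $\Gamma$. If it contains none, it has at most $r+1$ links. If it contains one, at distance $x$ from its center, then it has at most
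$$\Bigl\lceil\frac{r+x}2\Bigr\rceil+2\Bigl\lceil\frac{r-x}2\Bigr\rceil\le\frac32(r+1)$$
links. So $V(r)\le\frac32(r+1)m+3r+1$ in $F^{(m)}$.

Put $j=\lfloor3(r+1)/(4c)\rfloor+1$. A centered $f$ with $R(f)>4j-1$ has a hub $u$ with $|f(u)|\ge2j$. Let $Z$ be the defect containing $u$. For each $1\le i\le j$, the set $\{u'\in Z:|f(u')|\ge2i\}$ is a non-empty proper subset of $\Gamma'$, so it has at least two outgoing edges. Each of them corresponds to a stretched link whose neighbors have absolute values $2i$ and $2i-2$. These links are distinct for distinct $i$. Hence $Z$ has cost at least $2j$.

By the choice of $j$, there is $\beta$ with
$$\frac1{2j}<\beta<\frac{2c}{3(r+1)}.$$
Take $m=\lceil\beta\log N\rceil$. Then $V(r)\le c\log n$ for large $N$. By Lemma~\ref{lem:peierls} with $\kappa=2j$, with high probability $R\le4j-1\le3(r+1)/c+3$.

For part 2, take $\ell=1$. A centered $f$ with $R(f)>3$ has a defect, and every defect cuts at least three links. Let $m\to\infty$, and let $\Gamma$ have $N=2^{3m-t}$ vertices, where the integer $t=t(m)\le m$ tends to infinity. By Lemma~\ref{lem:peierls}, $\Pr[R>3]=O(2^{-t})$. Also $n=N(1+3m/2)$, so
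$$V(1)=3m+1=\log n-\log\log n+t+O(1).$$
If $t$ grows slowly enough, this is at most $\log n-\log\log n+\psi(n)$. \qed

\section{Further Research}\label{sec:further}

Two questions are not settled here.

\begin{enumerate}
\item For fixed $c>1$ and $r\to\infty$, the bounds \eqref{eq:rho3} differ by a factor of $3/2$, and Theorem~\ref{thm:three} closes the gap only as $c\to\infty$. Does $\rho(r,c)/r$ converge, and to what limit? In particular, what is the supremum of the constants $c$ for which $\rho(r,c)>r$ for all large $r$? We have shown that it lies between $2$ and $3$.

\item The bound $2\log_{d-1}\log n-O(1)$ of Corollary~\ref{cor:degree} is attained up to an additive constant when $d-1$ is a large prime congruent to $1$ modulo $4$. Is it attained for every $d\ge3$? Random regular bipartite graphs are natural candidates.
\end{enumerate}

\end{document}
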